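\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathsf d}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Trace formula above the Landau threshold]{A trace formula for the magnetic Dirac operator above the first Landau threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Gutzwiller type trace formula for the magnetic Dirac operator of a contact manifold with non-degenerate Reeb orbits, at energies $\lambda\sqrt h$ beyond the first Landau threshold. The expansion is complete for every real $\lambda$ on metric contact manifolds, and for every metric and every regular $\lambda$ in dimension three. Besides the Reeb orbits, it involves orbits bouncing between magnetic mirrors, whose contribution can be much larger. For generic metrics in any dimension we find the leading term of each Reeb orbit.
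\end{abstract}

\maketitle

\section{Introduction}

A trace formula in the sense of Gutzwiller \cite{Gu} and Duistermaat--Guillemin \cite{DG} writes a smoothed density of eigenvalues as a sum over closed classical orbits. For the magnetic Dirac operator the eigenvalues of the principal symbol meet at energy zero, so there is no Hamiltonian flow to supply the orbits. Savale \cite{S2} showed that on a contact manifold the Reeb flow takes its place. His formula is confined to energies below the first Landau threshold, and it requires a special metric and a non-resonant flow. Here we extend it through all the Landau levels and relax both hypotheses.

To fix the setting, let $(X,g)$ be a closed connected Riemannian spin manifold of dimension $n=2m+1\ge3$, with spinor bundle $S$ and contact form $a$. Let $L$ be a Hermitian line bundle with a unitary connection $A_0$. The connections $\nabla^h=A_0+\frac ih a$ define the Dirac operators $D_h=hD_{A_0}+ic(a)$ on $S\otimes L$. For $\theta\in C_c^\infty(-T,T)$ we study
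\begin{equation}\label{Z}
Z(\lambda,h)=\tr\check\theta\Big(\frac{\lambda\sqrt h-D_h}{h}\Big),\qquad
\check\theta(x)=\frac1{2\pi}\int e^{itx}\theta(t)\,dt .
\end{equation}

Let $R$ be the Reeb field and $e_0=R/|R|$. A \emph{Reeb orbit} $\gamma$ is a closed orbit, run through any positive number of times in either direction. Its period $T_\gamma=\int_\gamma a$ and its length $L_\gamma$ carry the sign of the direction. It is \emph{non-degenerate} if its linearized return map satisfies $\det(1-P_\gamma)\ne0$.

Write $da=g(\cdot,\mathfrak J\cdot)$. Let $\pm i\mu_j(x)$, with $0<\mu_1\le\dots\le\mu_m$, be the non-zero eigenvalues of $\mathfrak J_x$. The \emph{Landau levels} are the functions
\[
\Lambda_\tau=\tau_1\mu_1+\dots+\tau_m\mu_m,\qquad \tau\in\mathbb N_0^m .
\]
We call them \emph{separated below} $\lambda_0\in(0,\infty]$ if, whenever $\Lambda_\tau(x)=\Lambda_{\tau'}(x)<\lambda_0^2/2$, the two functions agree near $x$. They are then smooth where they are less than $\lambda_0^2/2$. We call $\lambda\in(-\lambda_0,\lambda_0)$ \emph{regular} if $\lambda^2/2$ is not a critical value of any $\Lambda_\tau$ with $\tau\ne0$. This excludes a closed null set. Separation holds in the following cases.
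\begin{enumerate}
\item $\dim X=3$, with any metric and $\lambda_0=\infty$.
\item The ratios $\mu_j/\mu_1$ are constant, with $\lambda_0=\infty$. These are the suitable metrics of \cite{S1}. They include the \emph{strongly suitable} metrics of \cite{S2}, for which the $\mu_j$ are constant. Among the latter are the \emph{metric contact} structures, for which $a=g(R,\cdot)$ and all $\mu_j=1$.
\item Any dimension and any metric, with $\lambda_0=\min_X\sqrt{2\mu_1}$.
\end{enumerate}

The classical motion takes place on $X\times\R_p$. Each of the \emph{bands}
\begin{equation}\label{bands}
\omega_0=p,\qquad \omega_{\tau,\pm}=\pm\sqrt{p^2+2\Lambda_\tau(x)}\quad(\tau\ne0)
\end{equation}
generates, where it is smooth, the flow $\dot x=(\partial_p\omega)e_0$, $\dot p=-e_0\omega$. A \emph{characteristic} $\cc$ of energy $\lambda$ is a non-constant periodic trajectory in $\{\omega=\lambda\}$, together with a non-zero integer multiple $t_\cc$ of its primitive period $t_\cc^\#>0$. Its action is $I_\cc=\int_0^{t_\cc}p\,\partial_p\omega\,dt$. Bands which agree along the trajectory are not distinguished. The \emph{multiplicity} $d_\cc$ is $1$ for $\omega_0$. Otherwise it is the sum of $2^{|\supp\tau|-1}$ over the $\tau$ which give $\cc$.

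There are two kinds of characteristic. A \emph{passing} one runs over a Reeb orbit $\gamma$. The band $\omega_0$ gives one, with $I_\cc=\lambda L_\gamma$. Each non-zero level with $2\Lambda_\tau<\lambda^2$ on $\gamma$ gives two, with
\[
I_\cc=\pm\int_0^{L_\gamma}\sqrt{\lambda^2-2\Lambda_\tau}\,ds .
\]
A \emph{bouncing} one runs back and forth on an arc of a Reeb line, between two points where $2\Lambda_\tau=\lambda^2$. The bouncing characteristics of energy $\lambda$ form a manifold $\mathcal B_\lambda$ of dimension $2m$, locally the space of Reeb lines, on which $da$ is a symplectic form. In all cases $t_\cc=\partial_\lambda I_\cc$.

Our main result is the following. The sign $\sim$ denotes an expansion modulo $O(h^\infty)$.

\begin{thm}\label{main}
Assume that the Reeb orbits with $|L_\gamma|\le T$ are non-degenerate and that the Landau levels are separated below $\lambda_0$. For every regular $\lambda\in(-\lambda_0,\lambda_0)$,
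\begin{align}
Z(\lambda,h)\sim{}&h^{-m}\sum_{j\ge0}u_j\,h^{j/2}\label{local}\\
&+h^{-m}\sum_{j\ge0}h^{j/2}\int_{\mathcal B_\lambda}e^{iI/\sqrt h}B_j\label{mirror}\\
&+\sum_\gamma e^{-iT_\gamma/h}\sum_{\cc\text{ over }\gamma}e^{iI_\cc/\sqrt h}\sum_{j\ge0}A_{\cc,j}\,h^{j/2}.\label{reeb}
\end{align}
The $B_j$ are smooth densities with compact support. Only the finitely many passing characteristics with $t_\cc\in\supp\theta$ contribute to \eqref{reeb}. Moreover:
\begin{enumerate}
\item The first local coefficient is
\[
u_0=\frac{\theta(0)}{(2\pi)^{m+1}}\int_X\Big(1+\sum_{\tau\ne0}2^{|\supp\tau|}\,|\lambda|\,(\lambda^2-2\Lambda_\tau)_+^{-1/2}\Big)\mu_1\cdots\mu_m\,dx .
\]
\item With the monodromy $\mathsf H_\cc\in U(d_\cc)$ defined in \eqref{H},
\begin{equation}\label{A0}
A_{\cc,0}=\frac{t_\cc^\#}{2\pi}\,\frac{\tr\mathsf H_\cc}{\sqrt{|\det(1-P_\gamma)|}}\,\theta(t_\cc).
\end{equation}
\item A non-degenerate critical point $\cc$ of $I$ on $\mathcal B_\lambda$ contributes to \eqref{mirror} a series in $h^{1/2}$ with first term
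\[
h^{-m/2}\,e^{iI_\cc/\sqrt h}\,\frac{t_\cc^\#}{2\pi}\,\frac{\tr\mathsf H_\cc}{\sqrt{|\det I''(\cc)|}}\,\theta(t_\cc).
\]
Here $\mathsf H_\cc\in U(d_\cc)$ is again a monodromy, and the Hessian is taken in Darboux coordinates.
\item If $g$ is strongly suitable, then $\mathcal B_\lambda$ is empty and the formula holds for every $\lambda\in\R$, provided that at the thresholds $\lambda^2=2\Lambda_\tau>0$ the line \eqref{local} is replaced by a series $h^{-m-1/4}\sum_j\tilde u_jh^{j/4}$.
\end{enumerate}
\end{thm}

The trace in \cite[Theorem 1.1]{S2} has an additional factor $h^{-1}f(D_h/\sqrt h)$. By Taylor's formula it is asymptotic to
\[
h^{-1}\sum_{k\ge0}\frac{(-i\sqrt h)^k}{k!}f^{(k)}(\lambda)\,Z_{\theta^{(k)}}(\lambda,h),
\]
where the subscript shows the test function used in \eqref{Z}. That theorem treats strongly suitable metrics, non-resonant flows and $f$ supported in $(-\sqrt{2\mu_1},\sqrt{2\mu_1})$. Theorem \ref{main} allows any Schwartz function $f$. Below the threshold only $\omega_0$ contributes, and \eqref{A0} agrees in modulus with the coefficient in \cite{S2}. Our orbit terms also carry the factor $h^{-1}f(\lambda)e^{i\lambda L_\gamma/\sqrt h}$ and further phases, such as the holonomy of $A_0$, which the formula printed there does not show. We do not use that formula.

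In dimension three every $d_\cc$ is $1$, so each passing characteristic with $\theta(t_\cc)\neq0$ really contributes. In the metric contact case we compute $\tr\mathsf H_\cc$ in all dimensions. The Landau levels are then the integers $k\ge0$. Let $U_\gamma\in U(m)$ be the Levi-Civita transport along $\gamma$ on $W=\ker(\mathfrak J-i)$, and let $\mathrm{hol}_\gamma$ be the parallel transport of $A_0$. Let $s_{(k-j,1^j)}$ be the character of $U(m)$ attached to the hook partition $(k-j,1^j)$.

\begin{thm}\label{contact}
On a metric contact manifold, the characteristic over $\gamma$ in the level $0$ has $\mathsf H_\cc=i^{\mathfrak m_\gamma}\mathrm{hol}_\gamma\,e^{imL_\gamma/4}$. The two in a level $1\le k<\lambda^2/2$ have $t_\cc=\pm\lambda L_\gamma/\sqrt{\lambda^2-2k}$ and
\[
\tr\mathsf H_\cc=i^{\mathfrak m_\gamma}\mathrm{hol}_\gamma\sum_{j=0}^{\min(k,m)-1}s_{(k-j,1^j)}(U_\gamma)\,
e^{\frac i4[(2k-2j+m-1)L_\gamma+(-1)^jt_\cc]} .
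\]
Here $\mathfrak m_\gamma$ is the Maslov index of the metaplectic lift of $P_\gamma$ determined by the spin structure.
\end{thm}

One might hope that local terms and Reeb orbits suffice for every metric. This fails immediately above the first threshold, since the Reeb terms are $O(1)$.

\begin{cor}\label{cor}
Assume that all Reeb orbits are non-degenerate. Assume that $\mu_1$ attains its minimum at a single point, where it is simple and has a non-degenerate Hessian. For every $\lambda$ slightly larger than $\min\sqrt{2\mu_1}$ there is a $\theta$, vanishing near $0$, such that $h^{m/2}|Z(\lambda,h)|$ has a positive limit.
\end{cor}

In dimension five and higher the Landau levels of a general metric cross. Our last result allows this.

\begin{thm}\label{general}
Let $g$ be any metric and $\lambda\in\R$. Assume that the Reeb orbits with $|L_\gamma|\le T$ are non-degenerate. Then
\begin{equation}\label{split}
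Z=Z_0+\sum_{|L_\gamma|\le T}e^{-iT_\gamma/h}Z_\gamma+O(h^\infty),
\end{equation}
where the terms have the following properties.
\begin{enumerate}
\item With $r=1/h$, one has $\partial_r^jZ_0=O(h^{(j-n)/2})$ and $\partial_r^jZ_\gamma=O(h^{(j-1)/2})$ for all $j\ge0$.
\item If the levels are separated below $\lambda_0$, then $Z_\gamma$ has the expansion in \eqref{reeb}, locally uniformly in all $\lambda\in(-\lambda_0,\lambda_0)$, regular or not.
\item Suppose that $\mu_1<\dots<\mu_m$ on $\gamma$, and that $\Lambda_\tau\ne\Lambda_{\tau'}$ almost everywhere on $\gamma$ for $\tau\ne\tau'$. If $\lambda^2/2$ is not a critical value of any $\Lambda_\tau|_\gamma$ with $\tau\ne0$, then
\[
Z_\gamma=\sum_{\cc\text{ over }\gamma}e^{iI_\cc/\sqrt h}A_{\cc,0}+o(1),
\]
with $A_{\cc,0}$ given by \eqref{A0}.
\end{enumerate}
\end{thm}

By (1), convolution in $r$ separates the frequencies in \eqref{split}. Thus the spectrum determines, modulo $O(h^\infty)$, the sum of the $Z_\gamma$ with a given period. For a fixed non-degenerate $a$, the hypotheses of (3) hold on all orbits for a residual set of metrics and all but countably many $\lambda$. Indeed, $\mu_j=\mu_{j+1}$ is a condition of codimension three, and simple $\mu_j$ can be perturbed independently by rescaling $g$ on the eigenplanes. When levels cross, we obtain neither the lower order terms of $Z_\gamma$ nor an expansion of $Z_0$.

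The small time trace formula below the threshold is due to Savale \cite{S1}. His later paper \cite{S3} weakens the non-resonance hypothesis for the eta invariant, but not for the trace formula. Periods longer than the length of a closed orbit are also allowed by his Poisson relation for quasi-contact Laplacians \cite{S4}. Kordyukov \cite{Ko} treats the magnetic Laplacian in spectral windows as wide as the spacing of the Landau levels, where only local terms occur. Motion along field lines, mirrors and the longitudinal action $I$ are classical in plasma physics \cite{No}. In spectral theory they appear in Ivrii's remainder estimates \cite{Iv} and in the normal forms for magnetic wells of \cite{HKRV}.

We use no normal form around the closed orbits, so no small divisors arise. Along each unrolled Reeb line we regard $D_h/\sqrt h$ as an operator in one variable, with Planck constant $\sqrt h$ and an operator valued symbol. The eigenvalues of this symbol are the bands \eqref{bands}. The transport equation is that of the multicomponent WKB method \cite{EW,Te}, which Bolte and Keppeler \cite{BK} applied to Dirac operators whose symbol eigenvalues do not meet. The rescaling in Lemma \ref{near} follows \cite{DLM,S1}. Obtaining the orbit weight as a metaplectic trace is an idea of Mehlig and Wilkinson \cite{MW}.

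Section \ref{prelim} collects the preliminaries. Section \ref{boxes} reduces the trace to flow boxes, for any metric. Section \ref{param} constructs the parametrix, and Section \ref{asym} proves Theorem \ref{main} and Corollary \ref{cor}. Section \ref{cross} treats crossing levels, and Section \ref{coeff} proves Theorem \ref{contact}.

\section{Preliminaries}\label{prelim}

\subsection{The Dirac operator}

Throughout, $\e=\sqrt h$, $D_s=-i\partial_s$ and $\sigma=ic$. At each point $e_0$ extends to an orthonormal basis in which $da=\sum\mu_je^j\wedge e^{j+m}$. Put $\sigma_j=\sigma(e^j)$. Of the two Clifford multiplications on $S$ we take the one with $\sigma_0\prod_{j=1}^m(i\sigma_j\sigma_{j+m})=1$. The other changes the sign of $D_h$.

The operator $D_h/\e$ is the Dirac operator of the metric $g/h$, and in this metric all curvatures are bounded together with their derivatives. So the elliptic estimates and Sobolev's inequality hold uniformly on its unit balls. In particular the norms
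\[
\|v\|_N=\|(1+D_h^2/h)^{N/2}v\|_{L^2}
\]
are, for $N\in\mathbb N$, uniformly equivalent to $\sum_{j\le N}\|(\e\nabla^h)^jv\|_{L^2}$. They are preserved by $e^{-itD_h/h}$. An error which is $O(h^\infty)$ in all of them is called \emph{negligible}. By Duhamel's formula, negligible errors in the Dirac equation and its initial data change the solution negligibly for bounded times.

Choose $f\in C_c^\infty(\R)$ equal to $1$ near the values of $\lambda$ under consideration. Since $\tr(1+D_h^2/h)^{-n}=O(\e^{-n})$ and $\check\theta$ decays rapidly,
\begin{equation}\label{wave}
Z=\frac1{2\pi}\int\theta(t)e^{i\lambda t/\e}\tr\big[e^{-itD_h/h}f(D_h/\e)\big]\,dt+O(h^\infty).
\end{equation}

\subsection{The Landau model}\label{landau}

On $\R^{2m}_Y$ let $\Omega=\sum dY_j\wedge dY_{j+m}$ and $\alpha=\frac12\Omega(Y,dY)=\sum\alpha_jdY_j$. The operators $\Pi_j=D_{Y_j}+\alpha_j$ and $K_j=D_{Y_j}-\alpha_j$ satisfy
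\[
[\Pi_j,\Pi_k]=-i\Omega_{jk},\qquad[K_j,K_k]=i\Omega_{jk},\qquad[\Pi_j,K_k]=0 .
\]
We have $Y=Y^c+Y^g$, where the cyclotron part $Y^c$ is linear in $\Pi$ and the guiding centre part $Y^g$ is linear in $K$. A metaplectic transformation gives
\[
L^2(\R^{2m};\C^{2^m})=\mathcal F\otimes\mathcal G,\qquad\mathcal F=L^2(\R^m;\C^{2^m}),\quad\mathcal G=L^2(\R^m),
\]
with $\Pi$ and $\sigma$ acting on $\mathcal F$, and $K$ on $\mathcal G$. The magnetic translations $M_{Y'}=e^{-iY'\cdot K}$ satisfy
\begin{equation}\label{transl}
M_{Y'}v(Y)=e^{-\frac i2\Omega(Y',Y)}v(Y-Y'),\qquad M_{Y'}^{-1}Y^gM_{Y'}=Y^g+Y'.
\end{equation}

Let $\pi_1,\dots,\pi_{2m}$ be real affine functions of $\Pi$ with $[\pi_j,\pi_k]=-i\,da(e_j,e_k)$, and put $\dd_0=\sigma_0p+\sum\sigma_j\pi_j$. Then
\[
\dd_0^2=p^2+2\sum_{j=1}^m\mu_jN_j,\qquad N_j=\frac{\pi_j^2+\pi_{j+m}^2}{2\mu_j}-\frac i2\sigma_j\sigma_{j+m}.
\]
The $N_j$ commute with each other and with $\dd_0$. Their joint spectrum is $\mathbb N_0^m$, and the joint eigenspace in $\mathcal F$ for the value $\tau$ has dimension $2^{|\supp\tau|}$. On it, $\dd_0=p$ if $\tau=0$, and $\dd_0$ is traceless otherwise. So the eigenvalues of $\dd_0$ on $\mathcal F$ are the numbers \eqref{bands}, with multiplicities $1$ and $2^{|\supp\tau|-1}$; compare \cite[Proposition 2.1]{S1}.

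An \emph{affine metaplectic} operator $\mathsf M$ on $\mathcal G$ is the product of a metaplectic operator, a Heisenberg operator $e^{i\zeta\cdot Y^g}$ and a unimodular constant. Suppose that its linear part $P$ has $\det(1-P)\ne0$. The Mehlig--Wilkinson formula \cite{MW,dG,dGL} says that, as a distribution in $\zeta$,
\[
\tr(e^{i\zeta\cdot Y^g}\mathsf M)=|\det(1-P)|^{-1/2}e^{iQ(\zeta)},
\]
with $Q$ a real polynomial of degree at most two. The value at $\zeta=0$ is denoted by $\tr^\flat\mathsf M$. It is invariant under conjugation by Heisenberg operators. For metaplectic $\mathsf M$ its phase is $i^{\mathfrak m}$ with $\mathfrak m$ an integer, the Maslov index.

\begin{lem}\label{flat}
Let $\mathsf A$ be an operator on $\mathcal F$ whose kernel is a Schwartz function. Then
\[
\tr\,(\mathsf A\otimes1)(Y,Y)=(2\pi)^{-m}\tr\mathsf A,\qquad
\int\tr\,(\mathsf A\otimes\mathsf M)(Y,Y)\,dY=\tr\mathsf A\,\tr^\flat\mathsf M .
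\]
\end{lem}

\begin{proof}
We have $e^{i\zeta\cdot Y}=e^{i\zeta\cdot Y^c}\otimes e^{i\zeta\cdot Y^g}$. So the Fourier transform of $\tr\,(\mathsf A\otimes\mathsf M)(Y,Y)$ is the product of the Schwartz function $\tr(e^{i\zeta\cdot Y^c}\mathsf A)$ with $\tr(e^{i\zeta\cdot Y^g}\mathsf M)$. Evaluation at $\zeta=0$ gives the second formula. If $\mathsf M$ is replaced by $1$, the second factor is $(2\pi)^m\delta(\zeta)$, which gives the first.
\end{proof}

\subsection{Scalar traces in one dimension}

We use the $\e$-Weyl calculus in $z=(s,p)$, see \cite{Zw}. The product of symbols is $b\#b'=bb'+\frac\e{2i}\{b,b'\}+\cdots$, where $\{b,b'\}=\partial_pb\,\partial_sb'-\partial_sb\,\partial_pb'$. Let $q(z,y)$ and $\mathsf b(t,z,y)$ be smooth with compact support, where $q$ is real and $y$ is a parameter. Let $\phi_t$ be the Hamiltonian flow of $q(\cdot,y)$. Put $\mathcal T_\ell v(s)=v(s+\ell)$ and
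\begin{equation}\label{scalar}
\mathcal Z(y)=\frac1{2\pi}\int e^{i\lambda t/\e}\tr\big[\mathcal T_\ell\,\mathsf b(t)^we^{-itq^w/\e}\big]\,dt .
\end{equation}
A \emph{return} is a point $(t,z,y)$ with $(t,\phi_tz,y)\in\supp\mathsf b$, $q(z,y)=\lambda$ and $\phi_tz=z+(\ell,0)$. The \emph{drift} along a trajectory is
\[
w(t)=\int_0^t(\partial_yq)(\phi_{t'}z,y)\,dt' .
\]

\begin{lem}\label{1d}
\begin{enumerate}
\item Suppose that $d_zq\ne0$ at each return. If $\ell\ne0$, suppose also that $\partial_pq\ne0$ along its trajectory and that $q(\cdot+(\ell,0),y)=q(\cdot,y)$ near $z$. For fixed $y$ the returns lie on finitely many arcs of trajectories, on each of which $t$ is constant. Each arc contributes to $\mathcal Z(y)$ a complete expansion
\[
\pm e^{iI/\e}\Big(\frac1{2\pi}\int\mathsf b(t,\phi_{t+t'}z,y)\,dt'+\e\,(\cdots)+\cdots\Big),\qquad I=\int_0^tp\,\dot s\,dt',
\]
where the first integral is over the arc. The sign is $+$ if $t=0$ or $\ell\ne0$. The expansions are smooth and locally uniform in $(\lambda,y)$.
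\item Let $\ell=0$. Only an arbitrarily small neighbourhood of the returns with $w(t)=0$ contributes to $\int\mathcal Z(y)\,dy$. If $d_{z,y}q\ne0$ at all returns, then among these the ones with $t=0$ are isolated from the others. They contribute a series in $\e$ with first term $\frac1{2\pi}\int\mathsf b(0,z,y)\,\delta(\lambda-q)\,dz\,dy$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $e^{-itq^w/\e}$ is a Lagrangian distribution in $(t,y,s,s')$ associated with the graph of the flow. On this Lagrangian the variables dual to $t$ and $y$ equal $-q$ and $-w$. By non-stationary phase only the returns contribute to \eqref{scalar}, and after integration in $y$ only those with $w=0$.

For $\ell=0$, (1) is the Gutzwiller formula with an observable in one degree of freedom \cite{Me}, \cite[Theorem 2.3]{CRR}, and the sign is the Maslov factor. It is proved by stationary phase, which allows for the parameters and for the dependence of $\mathsf b$ on $t$.

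For $\ell\ne0$, solve $q(s,p)=e$ for $p=p(s,e)$ near the trajectory and put $v=\partial_pq$. Microlocally the propagator has the WKB kernel
\[
\frac1{2\pi\e}\int e^{\frac i\e(\int_{s'}^sp(\cdot,e)-et)}\,\frac{1+O(\e)}{|v(s,e)v(s',e)|^{1/2}}\,de
\]
with a classical amplitude. For $s=s'+\ell$ the total phase is $I(e)+(\lambda-e)t$, which is independent of $s'$ by periodicity. Its Hessian in $(t,e)$ has determinant $-1$ and signature $0$. Stationary phase gives (1), with $dt'=ds'/|v|$.

For (2), use the Hamilton--Jacobi phase at small times. The total phase is $t(\lambda-q+O(t))$. Stationary phase in $t$ and in the coordinate $q$ gives the claim.
\end{proof}

\section{Reduction to flow boxes}\label{boxes}

In this section the metric is arbitrary.

\subsection{The model operator}

Let $\varphi_s$ be the flow of $e_0$ and fix $x_0\in X$. Take a small disc through $x_0$ transverse to $R$, with Darboux coordinates $y$ for $da$ centred at $x_0$. The map $\Phi(s,y)=\varphi_s(y)$ is a local diffeomorphism, not necessarily injective. We have $\Phi^*da=\Omega$, so that $\Phi^*a=\alpha+dG$ for a function $G(s,y)$.

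Pull back all the data. Trivialize $S\otimes L$ by an orthonormal frame beginning with $e_0=\partial_s$ and a unit section of $L$, and regard sections as half-densities. Keep the metric and $A_0$ on the \emph{flow box} $|s|\le T+4$, $|y|\le r_1$, with $r_1$ small. Extend them to $\R^n$ so that $|\partial_s|=1$ and they are trivial outside a compact set. Then $e^0=ds+\beta(s,y)\cdot dy$.

Given a line $y=y'$, write sections as $e^{-\frac ih(G+\frac12\Omega(y',y))}v$ and put $Y=(y-y')/\e$. On $v$, the operator $D_h/\e$ acts as
\begin{equation}\label{model}
\D=\D_{y'}=\sigma_0\,\e D_s+\sum_j\Gamma^j\,(\Pi_j-\beta_j\,\e D_s)+\e V .
\end{equation}
Here $\Gamma^j=\sigma(dy_j)$, $V$ is a matrix, and all coefficients are evaluated at $(s,y'+\e Y)$. This operator is self-adjoint on $L^2(ds\,dY)$ and defines norms $\|\cdot\|_N$ as before. They control all products of at most $N$ of the operators $\e D_s$, $\Pi_j$. We also have
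\begin{equation}\label{comm}
[K_j,\D_{y'}]=-i\e\,\partial_{y'_j}\D_{y'},\qquad M_{Y'}^{-1}\D_{y'}M_{Y'}=\D_{y'+\e Y'} .
\end{equation}
In the variables $\varsigma=(s-s')/\e$ and $Y$, the operator $\D$ depends smoothly on the parameters $(\e,s',y')\in[0,1]\times\R^n$.

\begin{lem}\label{near}
Let $\psi\in\mathcal S(\R)$, and let $v$ be $\delta_0$ or a Schwartz function of $(\varsigma,Y)$. Then $\psi(\D)v$ is a smooth function of the parameters with values in $\mathcal S(\R^n)$. All its derivatives are bounded, uniformly for $v$ in bounded subsets of $\mathcal S$.
\end{lem}

\begin{proof}
Put $x=(\varsigma,Y)$ and $\|v\|_{N,M}=\sum_{|k|\le M}\|x^kv\|_N$. These norms define the topology of $\mathcal S$, and $\|\delta_0\|_{-n,M}$ is bounded for all $M$. The commutators $[\D,x_j]$ are bounded in each $\|\cdot\|_N$. Hence $e^{i\xi\D}=O(\langle\xi\rangle^M)$ in $\|\cdot\|_{N,M}$.

A parameter derivative of $\D$ is of first order, with coefficients of polynomial growth. By Duhamel's formula, each parameter derivative of $e^{i\xi\D}v$ is polynomially bounded in $\xi$ in the norms $\|\cdot\|_{N,M}$, for some $N$ and all $M$. Fourier inversion bounds the same derivative of $\psi(\D)v$, with $N$ independent of $\psi$. Apply this to $\D^l\psi(\D)v$ for every $l$. Ellipticity and induction on the order of the derivative give the bounds for all $N$.
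\end{proof}

Fix $T_0<T$ with $\supp\theta\subset[-T_0,T_0]$. With the delta function taken with respect to $ds\,dY$, put
\[
\mathcal K(t;s,Y;s',y')=\big[e^{-it\D/\e}f(\D)\,\delta_{(s',0)}\big](s,Y).
\]

\begin{prop}\label{conf}
Let $|t|\le T_0$. For all $j$ and $N$,
\begin{equation}\label{decay}
|\partial_r^j\mathcal K|\le C_{j,N}\,\e^{j-1}\langle Y\rangle^{-N},
\end{equation}
where $\partial_r$ is the derivative in $r=1/h$ at fixed $(s,y)$. Moreover, $\mathcal K$ is negligible where $|s-s'|\ge T$, and where $|y-y'|$ exceeds any fixed positive number.
\end{prop}

\begin{proof}
Let $|v|_N=\sum_{|k|\le N}\|K^kv\|_{N-|k|}$. This norm is equivalent to the one defined by all products of at most $N$ of the operators $\e D_s$, $Y_j$, $D_{Y_j}$. By \eqref{comm},
\[
\|[\D/\e,K^k]v\|_{N-|k|}\le C\sum_{|k'|<|k|}\|K^{k'}v\|_{N-|k'|}.
\]
Induction on $|k|$ shows that $e^{-it\D/\e}$ is uniformly bounded in $|\cdot|_N$. By Lemma \ref{near}, the initial value of $\mathcal K$ is $\e^{-1}F(\e,\varsigma,Y)$, with $F$ smooth in $\e$ and Schwartz in $(\varsigma,Y)$. Its norm is $O(\e^{-1/2})$, and each $\partial_r$ gains a factor $\e^2$. At fixed $(s,y)$ the operator $\D/\e$ is affine in $r$, with derivative $\e\sum\Gamma^j\alpha_j(Y)$. Duhamel's formula now gives $|\partial_r^j\mathcal K|_N=O(\e^{j-1/2})$. Sobolev's inequality costs another $\e^{-1/2}$. This proves \eqref{decay} and the assertion about $|y-y'|$.

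The function $\tilde s=s-s'+\beta(s,y')\cdot(y-y')$ satisfies $|d\tilde s|=1$ on the line $y=y'$. Given $\delta>0$, we therefore have $|d\tilde s|\le1+\delta$ on the support of a narrow cutoff $\zeta(y)\ge0$ which equals $1$ near $y'$. Let $H$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. For $t\ge0$ put $\mathsf w=\zeta\,H(\pm\tilde s-(1+\delta)t)$. Then
\[
\frac d{dt}\int\mathsf w\,|\mathcal K|^2=\int\big\langle(\partial_t\mathsf w+\sigma(d\mathsf w))\mathcal K,\mathcal K\big\rangle\le O(h^\infty),
\]
since the terms with $H'$ add up to a non-positive one and the term with $d\zeta$ is negligible. At $t=0$ the integral is $O(h^\infty)$. Negative times are treated in the same way. For small $\delta$ this gives the assertion about $|s-s'|$ in $L^2$, and interpolation gives it for derivatives.
\end{proof}

Let $(s',y')$ be near $0$. Cut $\mathcal K$ off to the flow box, restore the gauge factor and the Jacobian $\e^{-2m}$, and push it forward to $X$ by summing over the preimages under $\Phi$. By Proposition \ref{conf}, the result solves the Dirac equation up to a negligible error. By Fourier inversion and finite propagation speed, its initial value differs negligibly from $f(D_h/\e)\delta_{\Phi(s',y')}$. So it is the kernel of the operator in \eqref{wave}, modulo $O(h^\infty)$.

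\subsection{Splitting the trace}

Take $r_0\le1$ small enough, depending on $x_0$, and let $|s|,|y|<r_0$. By Proposition \ref{conf} and compactness, the only preimages of $\Phi(s,y)$ which contribute to the diagonal lie near the finitely many points $(\ell_0,0)$ with $\varphi_{\ell_0}(x_0)=x_0$ and $|\ell_0|\le T$. Near each such point the preimage is given by a \emph{deck map}
\[
(s,y)\longmapsto(s+\ell(y),\kappa(y)),\qquad\ell(0)=\ell_0,\quad\kappa(0)=0 .
\]
It preserves $\Phi$, and the two frames of $S\otimes L$ differ by a unitary matrix $\rho(s,y)$. For $\ell_0=0$ it is the identity. Otherwise $\ell_0=L_\gamma$ for an orbit $\gamma$ through $x_0$, and $d\kappa(0)=P_\gamma^{-1}$. By non-degeneracy we may assume that $|\kappa(y)-y|\ge|y|/C$. We may also assume that the orbits with $|L_\gamma|\le T$ meet $\{|s|,|y|<r_0\}$ at most along $y=0$.

Cover $X$ by finitely many such sets, and let $\chi$ run through a subordinate partition of unity. Modulo $O(h^\infty)$, $Z$ is the sum over $\chi$ and $\ell_0$ of
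\begin{equation}\label{branch}
Z_{\chi,\ell_0}=\e^{-2m}\int e^{-i\Theta(y)/h}\,\mathcal X(y)\,dy,
\end{equation}
where
\begin{align*}
\mathcal X(y)&=\frac1{2\pi}\iint\theta(t)e^{i\lambda t/\e}\chi\,
\tr\Big[\rho\,\mathcal K\Big(t;s+\ell(y),\frac{\kappa(y)-y}\e;s,y\Big)\Big]ds\,dt,\\
\Theta(y)&=G(s+\ell(y),\kappa(y))-G(s,y)+\tfrac12\Omega(y,\kappa(y)).
\end{align*}
The deck map preserves $\alpha+dG$. So the difference of the two values of $G$ has differential $\alpha-\kappa^*\alpha$. This is $O(|y|^2)$, because linear symplectic maps preserve $\alpha$. Thus $\Theta$ is independent of $s$. It vanishes for $\ell_0=0$, and for $\ell_0=L_\gamma$
\begin{equation}\label{Theta}
\Theta(y)=T_\gamma+\tfrac12\Omega(y,P_\gamma^{-1}y)+O(|y|^3).
\end{equation}

\begin{proof}[Proof of \eqref{split} and Theorem \ref{general}(1)]
Let $Z_0$ be the sum of the terms \eqref{branch} with $\ell_0=0$. Let $e^{-iT_\gamma/h}Z_\gamma$ be the sum of those with $x_0\in\gamma$ and $\ell_0=L_\gamma$. By \eqref{decay}, $\partial_r^j\mathcal X$ is $O(\e^{j-1})$ in the first case and $O(\e^{j-1}\langle y/\e\rangle^{-\infty})$ in the second. A derivative of $e^{-ir(\Theta-T_\gamma)}$ in $r$ produces a factor $O(\e^2|y/\e|^2)$. Integration in $y$ gives the stated bounds.
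\end{proof}

\section{Parametrix along a Reeb line}\label{param}

From now on the line is labelled by $y$ instead of $y'$.

\subsection{Symbols}

A \emph{symbol} is a smooth function $b$ of $\e\in[0,1]$ and $y$, with values in the matrix valued Schwartz functions of $(s,p,Y)$. Write $\sum\e^jb_j$ for its Taylor series. We say that $b$ is supported in a set if all the $b_j$ are. Weyl quantization in $(s,p)$ gives an operator
\[
b^w:L^2(\R_s;\C^{2^m})\to L^2(\R_s\times\R_Y^{2m};\C^{2^m}),\qquad\|b^w\|_\HS=O(\e^{-1/2}).
\]
By a Fourier transform and a linear change of variables, these are exactly the operators with kernels
\begin{equation}\label{kernel}
\e^{-1}F\Big(\e,y;s',\frac{s-s'}\e,Y\Big),
\end{equation}
with $F$ smooth in $(\e,y)$ and Schwartz in the other variables.

Lemma \ref{near} shows that $\psi(\D)b^w$ is of this form, with leading symbol $\psi(\dd_0)b_0$, where
\[
\dd_0(s,p,y)=\sigma_0p+\sum_j\Gamma^j(s,y)\,(\Pi_j-\beta_j(s,y)p).
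\]
Put $\iota v=\chi(s,y)v(s)\delta(Y)$. The same lemma gives $f(\D)\iota=\mathsf u^w$ for a symbol $\mathsf u$ supported over $\supp\chi$, with $\mathsf u_0=\chi f(\dd_0)\delta$. The kernel of $e^{-it\D/\e}\mathsf u^w$ is $\chi\mathcal K$.

Finally, $\D b^w=(\dd\#b)^w$. Here $\dd\sim\sum\e^j\dd_j$ is obtained by Taylor expansion of \eqref{model}. Each $\dd_j$ is affine in $p$ and is a symmetric differential operator in $Y$ with polynomial coefficients. In particular
\begin{equation}\label{d1}
\dd_1=\sum_lY_l\,\partial_{y_l}\dd_0+V_1(s,y)
\end{equation}
for a matrix $V_1$.

\subsection{The transport equation}\label{trans}

Assume that the levels are separated below $\lambda_0$, and take $f$ supported in $(-\lambda_0,\lambda_0)$. The operator $\dd_0$ has the form studied in Section \ref{landau}. Consider the union of the graphs of \eqref{bands} in $X\times\R\times(-\lambda_0,\lambda_0)$. By separation, each of its components $\nu$ is the graph of an isolated eigenvalue $\omega_\nu$ of constant multiplicity on $\mathcal F$. By compactness, only finitely many components meet $\{\omega\in\supp f\}$.

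On $\mathcal F$, the $\dd_0$ form a smooth family of globally elliptic operators, so their resolvents form a smooth family in the calculus of \cite[Chapter IV]{Sh}. By contour integration, $\omega_\nu$, its projection $E_\nu$ and the reduced resolvent $(\dd_0-\omega_\nu)^{-1}(1-E_\nu)$ are smooth in $(s,p,y)$. The last two act smoothly on Schwartz functions of $Y$.

Drop the index $\nu$, and consider the formal equation
\begin{equation}\label{moyal}
\e D_tb+\dd\#b-b\#\omega=0 .
\end{equation}
The coefficient of $\e^j$ reads
\begin{equation}\label{rec}
(\dd_0-\omega)b_j+\mathcal Lb_{j-1}+F_j(b_0,\dots,b_{j-2})=0,
\end{equation}
where $F_j$ is a differential operator and
\[
\mathcal Lb=D_tb+\tfrac1{2i}\{\dd_0+\omega,b\}+\dd_1b .
\]
Differentiating $E(\dd_0-\omega)=0$ in $(s,p,y)$ gives $E\,d(\dd_0-\omega)=-dE\,(\dd_0-\omega)$, and hence $E\,d\dd_0\,E=d\omega\,E$. Insert $Y=Y^c+Y^g$ in \eqref{d1}. For $b=Eb$ we obtain
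\begin{equation}\label{transport}
E\mathcal Lb=-iE(\partial_t+H_\omega)b+\mathsf B\,b+(\partial_y\omega\cdot Y^g)\,b,
\end{equation}
where $H_\omega=\{\omega,\cdot\}$ and
\[
\mathsf B=E\Big(\sum_lY^c_l\partial_{y_l}\dd_0+V_1\Big)E+\frac1{2i}E\{\dd_0-\omega,E\}E .
\]
The operator $\mathsf B$ acts on $\mathcal F$ alone. It is self-adjoint, by the symmetry of $\dd_1$ and the formula for $E\,d(\dd_0-\omega)$.

Along a trajectory, the solution operator of $E\mathcal Lb=0$ is therefore
\begin{equation}\label{UW}
\mathcal U(t)\otimes\mathcal W(t),\qquad\mathcal W(t)=e^{i\vartheta(t)}e^{-iw(t)\cdot Y^g}.
\end{equation}
Here $\mathcal U(t)$ is a unitary map between the finite dimensional ranges of $E$ in $\mathcal F$, the function $\vartheta$ is real, and $w$ is the drift of $\omega$. The operator \eqref{UW} acts on Schwartz functions, smoothly in all parameters.

The equation $E\mathcal Lb_0=0$ has an invariant meaning. It says that the left side of \eqref{moyal} is $\e b'+O(\e^2)$ with $Eb'=0$, whatever the lower order terms of $b$. On the line $y=0$, consider a change of coordinates
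\[
(s,y)\mapsto(s+\ell_0+\mathsf l(s)\cdot y,\ \mathsf A(s)y)+O(|y|^2),
\]
a change of frame $\rho$, and a gauge factor $e^{i\eta/h}$ with $\eta=\eta_2+O(|y|^3)$ and $\eta_2$ quadratic in $y$. After a cutoff near the line and a shift of $s'$ by $\ell_0$, these preserve the form \eqref{kernel}. They act on leading symbols by the unitary operators
\begin{equation}\label{change}
v(Y)\longmapsto|\det\mathsf A|^{1/2}\rho\,e^{i\eta_2(s,Y)+ip\,\mathsf l\cdot Y}v(\mathsf AY).
\end{equation}
So the operators \eqref{change} intertwine the symbols $\dd_0$ and the transport equations in the two systems of coordinates.

\subsection{The parametrix}

Let $C_\nu=\{(s,y)\in\supp\chi,\ \omega_\nu\in\supp f\}$. Since $|\partial_p\omega_\nu|\le1$, its flow-out for $|t|\le T$ is a compact set lying over $|s|\le T+1$. Choose a real $q_\nu\in C_c^\infty$ equal to $\omega_\nu$ near this flow-out.

\begin{prop}\label{par}
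There are symbols $b_\nu(t)$, smooth in $|t|\le T$ and supported in $\phi_t(C_\nu)$, such that
\[
e^{-it\D/\e}f(\D)\,\iota=\sum_\nu b_\nu(t)^w\,e^{-itq_\nu^w/\e}
\]
up to a kernel which is uniformly $O(h^\infty)$. Their leading terms are
\begin{equation}\label{b0}
b_{\nu,0}(t,\phi_tz)=\chi\,f(\omega_\nu)\,\big(\mathcal U(t)E_\nu\otimes\mathcal W(t)\big)\delta,
\end{equation}
with $\chi$ and $E_\nu$ evaluated at the initial point $z$.
\end{prop}

\begin{proof}
Call a solution of \eqref{moyal} supported in $\phi_t(C_\nu)$ a \emph{wave}. Any smooth Schwartz valued initial value $b_0(0)=E_\nu b_0(0)$ supported in $C_\nu$ belongs to a wave. Indeed, suppose that $b_0,\dots,b_{j-1}$ have been chosen so that the $E_\nu$-component of \eqref{rec} holds. The other component determines $(1-E_\nu)b_j$. The $E_\nu$-component of the next equation is an inhomogeneous transport equation for $E_\nu b_j$, which we solve by \eqref{UW}. Both steps respect the support. Borel's lemma gives a symbol.

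The operators $e^{-itq_\nu^w/\e}$ are polynomially bounded in $1/\e$ on the semiclassical Sobolev spaces. So for a wave $b$, Duhamel's formula gives
\begin{equation}\label{duh}
e^{-it\D/\e}b(0)^w=b(t)^we^{-itq_\nu^w/\e}+O(h^\infty)
\end{equation}
between any two Sobolev norms, and hence for the kernels. It remains to write $\mathsf u$ as a sum of initial values of waves.

Let $\psi\in C_c^\infty(\R)$ equal $1$ near $\supp f$. Insert \eqref{duh}, with $t=-\e\xi$, into $\psi(\D)=\frac1{2\pi}\int\hat\psi(\xi)e^{i\xi\D}d\xi$. The range $|\xi|>T/\e$ is negligible. Taylor expansion at $t=0$ gives
\[
\psi(\D)b(0)^w\sim\sum_k\frac{(i\e)^k}{k!}\,\partial_t^kb(0)^w\,\psi^{(k)}(q_\nu^w)=b(0)^w+O(h^\infty).
\]
The last equality follows from the scalar functional calculus, since $\psi(q_\nu)=1$ near $C_\nu$. We also have $\psi(\D)\mathsf u^w=\mathsf u^w$.

Now suppose that waves $b_\nu$ have been found with $\mathsf u-\sum b_\nu(0)=\e^jb'+O(\e^{j+1})$. For $j=0$ we start with zero waves. Applying $\psi(\D)$ gives $\psi(\dd_0)b'=b'$ for every $\psi$ as above. Hence $b'=\sum E_\nu b'$, and each $E_\nu b'$ is smooth and supported in $C_\nu$. Add to $b_\nu$ a wave with leading initial value $E_\nu b'$, multiplied by $\e^j$. This improves the error by one order. Induction and Borel's lemma finish the construction, and the step $j=0$ gives \eqref{b0}.
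\end{proof}

\section{Trace asymptotics}\label{asym}

We insert Proposition \ref{par} into \eqref{branch}.

\subsection{The Reeb orbits}\label{orbits}

\begin{proof}[Proof of Theorem \ref{general}(2) and Theorem \ref{main}(2)]
Let $\ell_0=L_\gamma$. Put $y=\e Y'$, which absorbs the factor $\e^{-2m}$, and $Y_0=(\kappa(y)-y)/\e$. Modulo $O(h^\infty)$,
\[
\mathcal X(y)=\sum_\nu\frac1{2\pi}\int\theta(t)e^{i\lambda t/\e}
\tr\big[\rho\,\mathcal T_{\ell(y)}\,(b_\nu(t)|_{Y=Y_0})^w\,e^{-itq_\nu(\cdot,y)^w/\e}\big]dt .
\]
We reduce every factor to the central line $y=0$. First,
\[
\mathcal T_{\ell(y)}=\mathcal T_{\ell_0}\,\big(e^{ip(\ell(y)-\ell_0)/\e}\big)^w .
\]
Next write $q_\nu(\cdot,y)=q_\nu(\cdot,0)+\e Y'\cdot\tilde q(\cdot,y)$ with $\tilde q$ real. We have
\[
e^{-itq_\nu(\cdot,y)^w/\e}=\mathsf r(t)^w\,e^{-itq_\nu(\cdot,0)^w/\e},
\]
where $\mathsf r(0)=1$ and $\e D_t\mathsf r+q_\nu(\cdot,y)\#\mathsf r-\mathsf r\#q_\nu(\cdot,0)=0$. This equation is solved order by order by scalar transport equations with the potential $Y'\cdot\tilde q$, and the remainder is estimated by Duhamel's formula. The leading term is $e^{-iw(t)\cdot Y'}$.

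Both of these symbols, and by \eqref{Theta} also $e^{-i(\Theta-T_\gamma)/h}$, have expansions in $\e$. All the phases are real, so the coefficients and the remainders grow at most polynomially in $Y'$. On the other hand $b_\nu|_{Y=Y_0}$ decays rapidly in $Y'$, because $|Y_0|\ge|Y'|/C$. We may therefore expand and integrate in $Y'$ term by term. Thus $e^{iT_\gamma/h}Z_{\chi,\ell_0}$ is a sum of traces \eqref{scalar}, with $q=q_\nu(\cdot,0)$, $\ell=L_\gamma$, and amplitudes that are series in $\e$.

On the central line $\omega_\nu$ is $L_\gamma$-periodic. So the continuation of the trajectory of a return passes over every point of $\gamma$. For a non-zero level this forces $2\Lambda_\tau\le\lambda^2$ on $\gamma$. A zero of $p$ would then be a maximum of $\Lambda_\tau|_\gamma$ and hence an equilibrium, which is impossible. Therefore $\partial_p\omega_\nu\ne0$ along the trajectory, and the returns come from the passing characteristics. Lemma \ref{1d}(1) applies for every $\lambda$ and gives the complete expansion.

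We compute its first term. Since $\mathcal WM_{Y'}=e^{-iw\cdot Y'}M_{Y'}\mathcal W$ and $M_{Y'}\delta_0=\delta_{Y'}$, formulas \eqref{transl} and \eqref{b0} give, at energy $\lambda$,
\[
e^{-iw\cdot Y'}e^{-\frac i2\Omega(Y',Y)}\,b_{\nu,0}(t,\phi_tz;Y-Y')=\chi\,(\mathcal UE_\nu\otimes\mathcal W)(Y,Y').
\]
Take $Y=P_\gamma^{-1}Y'$. The leading amplitude at a return is then
\[
\theta(t_\cc)\,\chi\int\tr\mathcal N(Y',Y')\,dY',
\]
where
\begin{equation}\label{N}
\mathcal N=\mathcal R\,\big(\mathcal U(t_\cc)E_\nu\otimes\mathcal W(t_\cc)\big),\qquad
\mathcal Rv(Y)=\rho\,e^{ip\,d\ell(0)\cdot Y}v(P_\gamma^{-1}Y).
\end{equation}

Conjugation by $\mathcal R$ maps the $\Pi_j$ to affine functions of $\Pi$ and the $K_j$ to affine functions of $K$. By the Stone--von Neumann theorem, $\mathcal R$ is the tensor product of a unitary operator on $\mathcal F$ and an affine metaplectic operator on $\mathcal G$ with linear part $P_\gamma$. It is also the operator \eqref{change} of the deck map, so it maps the range of $E_\nu$ at $z+(L_\gamma,0)$ to the range at $z$. Hence $\mathcal N=\mathsf H'E_\nu\otimes\mathsf M$, with $\mathsf H'$ unitary of rank $d_\cc$ and $\mathsf M$ affine metaplectic. Define
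\begin{equation}\label{H}
\mathsf H_\cc=\frac{\tr^\flat\mathsf M}{|\tr^\flat\mathsf M|}\,\mathsf H' .
\end{equation}
By Lemma \ref{flat},
\[
\int\tr\mathcal N(Y',Y')\,dY'=|\det(1-P_\gamma)|^{-1/2}\tr\mathsf H_\cc .
\]
This integral is invariant under conjugation by \eqref{change}, so it does not depend on the coordinates. It does not depend on the initial point either: since $\mathcal R$ intertwines the transport equations, moving that point conjugates $\mathcal N$ by an operator \eqref{UW}. Finally, the integrals $\int\chi\,dt'$ add up to $t_\cc^\#$. This proves \eqref{A0}.
\end{proof}

\subsection{The local and mirror terms}

\begin{proof}[End of the proof of Theorem \ref{main}]
For $\ell_0=0$, the term \eqref{branch} is $h^{-m}\sum_\nu\int\mathcal Z(y)\,dy$. Here $\mathcal Z$ is given by \eqref{scalar} with
\[
\ell=0,\qquad q=q_\nu,\qquad\mathsf b=\theta(t)\tr b_\nu(t)|_{Y=0}.
\]
Regularity of $\lambda$ means that $d_{z,y}\omega_\nu\ne0$ on $\{\omega_\nu=\lambda\}$. By Lemma \ref{1d}(2), the returns with $t=0$ give \eqref{local}. At these, Lemma \ref{flat} shows that the leading amplitude is $\theta(0)\chi(2\pi)^{-m}$ times the rank of $E_\nu$ on $\mathcal F$. Since $ds\,dy=\mu_1\cdots\mu_m\,dx$, integration in $p$ gives (1).

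At an equilibrium of energy $\lambda$ we have $\partial_y\omega_\nu\ne0$, so $w(t)=t\,\partial_y\omega_\nu\ne0$ for $t\ne0$. Hence the remaining returns with $w=0$ form a compact set on which $d_z\omega_\nu\ne0$. We cut $\mathsf b$ off to a small neighbourhood of this set and apply Lemma \ref{1d}(1) for each $y$. The trajectories which occur are closed curves in the $(s,p)$-plane, that is, bouncing characteristics. Integration in $y$ gives \eqref{mirror}.

Differentiating $\oint p\,ds$ at fixed energy gives $\partial_yI=-w(t_\cc)$. So at a critical point of $I$ the operator $\mathcal W(t_\cc)$ is the scalar $e^{i\vartheta}$. By Lemma \ref{flat}, the leading amplitude there is $\theta(t_\cc)\chi(2\pi)^{-m}\tr(e^{i\vartheta}\mathcal U(t_\cc))$. As before, this trace is independent of the initial point and of the coordinates. Stationary phase in $y$ supplies the factor $(2\pi\e)^m|\det I''|^{-1/2}e^{\frac{i\pi}4\operatorname{sgn}I''}$. This proves (3), with
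\[
\mathsf H_\cc=\pm e^{\frac{i\pi}4\operatorname{sgn}I''}e^{i\vartheta(t_\cc)}\,\mathcal U(t_\cc)
\]
and the sign of Lemma \ref{1d}(1).

Let $g$ be strongly suitable. Then $p$ is constant along the flows, so $\mathcal B_\lambda$ is empty, and only the thresholds fail to be regular. Compact support of $q_\nu$ in $s$ was not needed in Proposition \ref{par}, so we may take $q_\nu=q_\nu(p)$. The scalar propagator is then a Fourier multiplier, and
\[
Z_0=\e^{-n}\sum_\nu\int F_\nu\Big(\e;\frac{\lambda-\omega_\nu(p)}\e,p\Big)dp+O(h^\infty).
\]
Here $F_\nu$ is smooth in $\e\in[0,1]$, Schwartz in the second variable and compactly supported in $p$. If $\lambda$ is the threshold of the band $\nu$, substitute $\omega_\nu(p)-\lambda=\pm\e\xi^2$. Then $p$ is a smooth function of $\sqrt\e\,\xi$, and Taylor expansion gives $\e^{-n+1/2}$ times a series in $\sqrt\e$. The other bands give $\e^{-n+1}$ times a series in $\e$. This proves (4).
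\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\lambda_0$ slightly larger than $\min\sqrt{2\mu_1}$. The only non-zero level which takes values below $\lambda_0^2/2$ is $\mu_1$, and it does so only near its minimum $x_0$. So the levels are separated, each $\lambda$ between the threshold and $\lambda_0$ is regular, and $d_\cc=1$.

In a flow box at $x_0$, the Morse lemma with parameters gives $2\mu_1=V_0(y)+\xi^2$. Here $\xi$ is a coordinate on each line and $V_0$ has a non-degenerate minimum at $0$. With $e=\lambda^2-V_0(y)$, the primitive action is
\[
I=2\int\sqrt{(e-\xi^2)_+}\;\partial_\xi s\,d\xi=e\,F(e,y),
\]
where $F$ extends to a smooth positive function near $(0,0)$. For $\lambda^2=V_0(0)$ the right side has a non-degenerate maximum at $y=0$. For slightly larger $\lambda$ it therefore has exactly one critical point near $0$. This is a non-degenerate maximum, and $e>0$ there. Let $\theta$ be supported close to the corresponding primitive period and equal $1$ at it. Then \eqref{local} vanishes and \eqref{reeb} is $O(1)$, so Theorem \ref{main}(3) gives the result.
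\end{proof}

\section{Crossing Landau levels}\label{cross}

We now prove Theorem \ref{general}(3). As in the adiabatic theorem with crossings \cite{Te}, we omit the first correction near the crossing points. The error is then estimated in the trace norm.

Choose the flow boxes along $\gamma$ so thin that the $\mu_j$ are simple in them. A smooth frame then diagonalizes $da$, and the operators $N_j$ of Section \ref{landau} are smooth. So each band $\nu$ in \eqref{bands} has a smooth projection $E_\nu$, even at crossings. The computation \eqref{transport} and the solution \eqref{UW} remain valid. On $\gamma$ the operators \eqref{change} intertwine the $E_\nu$ almost everywhere, and hence everywhere. Thus $\mathsf H_\cc$ is defined as before.

Fix a real $\psi\in C_c^\infty(\R)$ equal to $1$ near $\supp f$. All symbols below are supported in $|s|\le T+3$. Take $q_\nu=\omega_\nu$ near $\{|s|\le T+3,\ \omega_\nu\in\supp\psi\}$, and put
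\[
\PP=(\D-\lambda)/\e,\qquad\QQ_\nu=(q_\nu^w-\lambda)/\e .
\]
By the hypothesis on $\lambda$, we have $d_z\omega_\nu\ne0$ on $\{\omega_\nu=\lambda\}$ for small $y$. By \eqref{decay}, only small $y$ matter.

\begin{lem}\label{hs}
The following hold uniformly for small $y$.
\begin{enumerate}
\item If $b$ is supported in $\{\omega_\nu\in\supp\psi\}$, then
\[
\|b^w(\QQ_\nu+i)^{-1}\|_\HS^2\le C\int_{\{\omega_\nu=\lambda\}}\|b_0\|_{L^2_Y}^2\,dt+o(1).
\]
Here $dt$ is time along the flow, and $C$ is independent of $b$.
\item For every symbol, $\|(\PP\pm i)^{-1}b^w\|_\HS=O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\theta_0$ with small support such that $\check\theta_0\ge0$, and $\check\theta_0>0$ on $[-1,1]$. Then
\[
(1+x^2)^{-1}\le C\sum_{j\in\mathbb Z}\langle j\rangle^{-2}\check\theta_0(j-x).
\]
For $|j|\e$ less than a small constant, apply Lemma \ref{1d}(1) to $\tr[(b^w)^*b^w\check\theta_0(j-\QQ_\nu)]$ at the energy $\lambda+j\e$. The remaining terms add up to a function which is $O(\e^2)$, so they contribute $O(\e)$. This proves (1).

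For (2), put $b_\nu=\psi(\omega_\nu)E_\nu b_0$. Then
\[
b^w=\sum_\nu b_\nu^w+(1-\psi(\D))b^w+O_\HS(\e^{1/2}),
\]
and $(\PP+i)^{-1}(1-\psi(\D))=O(\e)$. Since $(\dd_0-\omega_\nu)b_\nu=0$, we have $\PP b_\nu^w-b_\nu^w\QQ_\nu=\tilde b_\nu^w$ for a symbol $\tilde b_\nu$ supported in $\supp b_\nu$. Now apply (1) to
\[
(\PP+i)^{-1}b_\nu^w=b_\nu^w(\QQ_\nu+i)^{-1}-(\PP+i)^{-1}\tilde b_\nu^w(\QQ_\nu+i)^{-1}.
\]
The norm with $\PP-i$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(3)]
Let $\tilde\iota v=\tilde\chi(s)v(s)\delta(Y)$, where the cutoff $\tilde\chi$ equals $1$ for $|s|\le T+2$. Put $\tilde{\mathsf u}^w=\psi(\D_{\kappa(y)})\tilde\iota$ and $Y_0=(\kappa(y)-y)/\e$. By \eqref{comm},
\begin{equation}\label{X}
\mathcal X(y)=\tr\big[\rho\,\mathcal T_{\ell(y)}\,(M_{Y_0}\tilde{\mathsf u}^w)^*\,\check\theta(-\PP)\,\mathsf u^w\big].
\end{equation}

\emph{Step 1: a uniform bound.} We claim that $|\mathcal X(y)|\le C_N\langle Y_0\rangle^{-N}$. By \eqref{transl}, $Y_0M_{Y_0}=[Y^g,M_{Y_0}]$. So a monomial in $Y_0$ times $\mathcal X$ is a sum of traces like \eqref{X}, with other symbols in place of $\mathsf u$ and $\tilde{\mathsf u}$, and with $\operatorname{ad}_K^k\check\theta(-\PP)$ in the middle. Write
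\[
\check\theta(-\PP)=(\PP-i)^{-1}\check\theta_1(-\PP)(\PP+i)^{-1},\qquad\theta_1=\theta-\theta'' .
\]
By \eqref{comm}, each iterated commutator of $K$ with $\PP$ is uniformly bounded from $\|\cdot\|_{N+1}$ to $\|\cdot\|_N$. Duhamel's formula and the resolvent identity therefore give
\[
\operatorname{ad}_K^k\check\theta(-\PP)=(\PP-i)^{-1}\mathsf C\,(\PP+i)^{-1}(1+\D^2)^{|k|},
\]
with $\mathsf C$ uniformly bounded on $L^2$. The last factor preserves the class of operators $b^w$. The claim follows from Lemma \ref{hs}(2), used on the lines $y$ and $\kappa(y)$.

By dominated convergence, it now suffices to find $\mathcal X(\e Y')$ modulo $o(1)$ for each fixed $Y'$.

\emph{Step 2: an approximate solution.} Define $b_{\nu,0}$ by \eqref{b0}, so that $E_\nu\mathcal Lb_{\nu,0}=0$. Only finitely many bands occur. The values of $s$ at which one of them meets another band on the central line form a closed null set. Let $\zeta(s)\in[0,1]$ be smooth, vanish near this set, and equal $1$ outside a set of measure $\delta$. For small $y$, put
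\[
b_\nu=b_{\nu,0}-\e\,\zeta\,(\dd_0-\omega_\nu)^{-1}\mathcal Lb_{\nu,0}.
\]
Then $(D_t+\PP)\,b_\nu^we^{-it\QQ_\nu}=(b'_\nu)^we^{-it\QQ_\nu}$, where the symbol $b'_\nu$ has leading term $(1-\zeta)\mathcal Lb_{\nu,0}$. Also $\mathsf u^w-\sum b_\nu(0)^w=O_\HS(\e^{1/2})$ for fixed $\zeta$. By Lemma \ref{hs}(2), this initial error contributes $O(\e^{1/2})$ to \eqref{X}.

\emph{Step 3: the error.} By Duhamel's formula, the remaining error in $\check\theta(-\PP)\mathsf u^w$ is a linear combination of the integrals
\[
\iint\theta(t'+t'')\,e^{-it''\PP}\,b'_\nu(t')^w\,e^{-it'\QQ_\nu}\,dt'\,dt''
\]
over the two quadrants where $t'$ and $t''$ have the same sign. Use
\[
e^{-it\PP}=(\PP+i)^{-1}(i\partial_t+i)e^{-it\PP}
\]
and the same identity for $\QQ_\nu$, and integrate by parts once in each variable. Every resulting term, including the boundary terms, contributes to \eqref{X} at most
\[
C\,\|(\PP-i)^{-1}M_{Y_0}\tilde{\mathsf u}^w\|_\HS\ \max_{j\le1}\ \sup_t\|\partial_t^jb'_\nu(t)^w(\QQ_\nu+i)^{-1}\|_\HS .
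\]
By Lemma \ref{hs}, the upper limit of this as $\e\to0$ is at most a constant times the square root of the time which the energy curve spends over $\{\zeta\ne1\}$. The constant is independent of $\zeta$. The time measure projects to $ds/|\partial_p\omega_\nu|$, which is absolutely continuous and locally finite because the turning points are simple. So this upper limit tends to $0$ with $\delta$.

\emph{Step 4: the main term.} The operator $(M_{Y_0}\tilde{\mathsf u}^w)^*b_\nu^w$ is the restriction of $\tilde\chi\psi(\D)b_\nu^w$ to $Y=Y_0$. The symbol of the latter has leading term $b_{\nu,0}$. It is supported in $\phi_t(C_\nu)$, as one sees by composing on the right with scalar cutoffs. The calculation of Section \ref{orbits} therefore applies to it, for fixed $Y'$. It gives the same leading term, which does not depend on $\zeta$. Letting $\e\to0$ and then $\delta\to0$ proves the theorem.
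\end{proof}

\section{Metric contact manifolds: computation of the leading coefficient}\label{coeff}

Put $J=-\mathfrak J$, so that $da=g(J\cdot,\cdot)$. Since $a=g(R,\cdot)$, the Reeb lines are geodesics, and $\nabla R=\frac12J+\mathsf S$ on $\ker a$ with $\mathsf S$ symmetric. The Reeb flow preserves $da$, so the Lie derivative of $J$ along $R$ is $-2\mathsf SJ$. It follows that $\mathsf S$ anticommutes with $J$ and that $\nabla_RJ=0$.

On $\ker a$ consider the tensor $\mathsf T(v_1,v_2,v_3)=(\nabla_{v_1}da)(v_2,v_3)$. It has no $(1,1)$ part in $(v_2,v_3)$, because $J^2=-1$. Its cyclic sum vanishes, because $da$ is closed. Hence it has type $(3,0)+(0,3)$.

\begin{proof}[Proof of Theorem \ref{contact}]
By \eqref{change}, we may compute $\mathcal N$ in Fermi coordinates along the unrolled orbit, built from a parallel unitary frame. Trivialize the bundles by parallel transport along $\gamma$ and then radially. The metric is Euclidean up to $O(|y|^2)$. The coefficients of the spin connection and of $A_0$ are $O(|y|)$. In the radial gauge the potential is
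\[
\alpha+\mathsf q(y)\,ds+\tfrac13\mathsf T(y,y,dy)+O(|y|^3),
\]
where
\[
\mathsf q(y)=\tfrac12(\nabla_yda)(y,R)=-\tfrac12da(y,\nabla_yR)=-\tfrac14|y|^2-\tfrac12g(Jy,\mathsf Sy).
\]
Therefore
\[
\dd_0=\sigma_0p+\sum_j\sigma_j\Pi_j,\qquad
\dd_1=\sigma_0\,\mathsf q(Y)+\tfrac13\sum_j\sigma_j\mathsf T(Y,Y,e_j).
\]
As $\dd_0$ is independent of $s$, the transport operator is $D_t+vD_s+E\dd_1E$. Here $v=\partial_p\omega$ satisfies $E\sigma_0E=vE$ and $vt_\cc=L_\gamma$.

For $\xi\in W$, the operators $\Pi(\xi)=\sum\xi_j\Pi_j$ and $\sigma(\xi)=\sum\xi_j\sigma_j$ are creation operators. They identify $\mathcal F$ with the completion of $\operatorname{Sym}W\otimes\bigwedge W$. The Landau level is the total degree, and $\sigma_0$ is the parity of the exterior degree. In symmetric degree $l$ we have $|Y^c|^2=2l+m$. Finally $\sum\sigma_j\Pi_j=\sqrt2(\partial+\partial^*)$, where
\[
\partial:\operatorname{Sym}^{k-j}W\otimes\textstyle\bigwedge^jW\to\operatorname{Sym}^{k-j-1}W\otimes\bigwedge^{j+1}W
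\]
is the Koszul differential.

Insert $Y=Y^c+Y^g$ into $\dd_1$. By the type of $\mathsf T$, each term of the cubic part contains on $\mathcal F$ only creation or only annihilation operators, and at least one of them. So it changes the level. The mixed terms of $\mathsf q$ and the term $g(JY^c,\mathsf SY^c)$ also change the level. With Weyl ordering, we are left with
\[
E\dd_1E=v\,\mathsf q(Y^g)E-\tfrac14E\sigma_0|Y^c|^2E .
\]
In the level $0$ the last term is $-m/4$, which gives the factor $e^{imL_\gamma/4}$.

For $k\ge1$ the Koszul complex is exact. The image of the displayed map is the irreducible representation of $U(m)$ with partition $(k-j,1^j)$, for $0\le j<\min(k,m)$. So the level $k$ is a sum over these $j$ of two copies of this representation, in exterior degrees $j$ and $j+1$. The operator $\dd_0$ preserves each pair, and $E$ selects one copy of the representation from it. On the $j$th pair,
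\[
\sigma_0|Y^c|^2=(2k-2j+m-1)\sigma_0+(-1)^j .
\]
Hence the transport on $\mathcal F$ acts on the $j$th summand of the range of $E$ by
\[
e^{\frac i4[(2k-2j+m-1)L_\gamma+(-1)^jt_\cc]} .
\]
On $\mathcal G$, the Hamiltonian $\mathsf q(Y^g)$ generates the metaplectic lift of the linear flow $dY/ds=\nabla_YR$. This is the linearized Reeb flow.

In these coordinates the operator $\mathcal R$ of \eqref{N} is the product of $\mathrm{hol}_\gamma$, the spinor transport, and the rotation of $Y$ by the Levi-Civita transport. It rotates the creation operators by $U_\gamma$. So it equals $\mathrm{hol}_\gamma$ times the natural action of $U_\gamma$ on $\operatorname{Sym}W\otimes\bigwedge W$, tensored with an operator $\mathsf M_0$ on $\mathcal G$ which implements the rotation of $Y^g$.

Rotations fix $e^{-|Y|^2/4}$, the product of the two oscillator vacua. The spinor transport multiplies the ground spinor by a square root of $\det U_\gamma^{-1}$. So $\mathsf M_0$ multiplies the vacuum of $\mathcal G$ by this square root. The two metaplectic lifts of the rotation multiply that vacuum by the two square roots of $\det U_\gamma^{-1}$, so $\mathsf M_0$ is one of them.

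The $\mathcal G$-factor of $\mathcal N$ is thus a metaplectic lift of $P_\gamma$, which is determined by the spin structure and is the same for all bands. Its flat trace has phase $i^{\mathfrak m_\gamma}$. Taking the trace on the range of $E$ in \eqref{H} gives the stated formulas.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} J. Bolte and S. Keppeler, \emph{A semiclassical approach to the Dirac equation}, Ann. Physics 274 (1999), 125--162.

\bibitem{CRR} M. Combescure, J. Ralston and D. Robert, \emph{A proof of the Gutzwiller semiclassical trace formula using coherent states decomposition}, Comm. Math. Phys. 202 (1999), 463--480.

\bibitem{DLM} X. Dai, K. Liu and X. Ma, \emph{On the asymptotic expansion of Bergman kernel}, J. Differential Geom. 72 (2006), 1--41.

\bibitem{dG} M. de Gosson, \emph{On the Weyl representation of metaplectic operators}, Lett. Math. Phys. 72 (2005), 129--142.

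\bibitem{dGL} M. de Gosson and F. Luef, \emph{The pseudo-character of the Weil representation and its relation with the Conley--Zehnder index}, arXiv:0909.1437.

\bibitem{DG} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975), 39--79.

\bibitem{EW} C. Emmrich and A. Weinstein, \emph{Geometry of the transport equation in multicomponent WKB approximations}, Comm. Math. Phys. 176 (1996), 701--711.

\bibitem{Gu} M. C. Gutzwiller, \emph{Periodic orbits and classical quantization conditions}, J. Math. Phys. 12 (1971), 343--358.

\bibitem{HKRV} B. Helffer, Y. Kordyukov, N. Raymond and S. V\~u Ng\d{o}c, \emph{Magnetic wells in dimension three}, Anal. PDE 9 (2016), 1575--1608.

\bibitem{Iv} V. Ivrii, \emph{Schr\"odinger operator with strong magnetic field: propagation of singularities and sharper asymptotics}, arXiv:1005.0486.

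\bibitem{Ko} Y. A. Kordyukov, \emph{Trace formula for the magnetic Laplacian at zero energy level}, arXiv:2208.04599.

\bibitem{MW} B. Mehlig and M. Wilkinson, \emph{Semiclassical trace formulae using coherent states}, Ann. Phys. (Leipzig) 10 (2001), 541--559.

\bibitem{Me} E. Meinrenken, \emph{Semiclassical principal symbols and Gutzwiller's trace formula}, Rep. Math. Phys. 31 (1992), 279--295.

\bibitem{No} T. G. Northrop, \emph{The Adiabatic Motion of Charged Particles}, Interscience, 1963.

\bibitem{S1} N. Savale, \emph{Koszul complexes, Birkhoff normal form and the magnetic Dirac operator}, Anal. PDE 10 (2017), 1793--1844.

\bibitem{S2} N. Savale, \emph{A Gutzwiller type trace formula for the magnetic Dirac operator}, Geom. Funct. Anal. 28 (2018), 1420--1486. We refer to the version arXiv:1806.10956.

\bibitem{S3} N. Savale, \emph{Hyperbolicity, irrationality exponents and the eta invariant}, arXiv:2009.07549.

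\bibitem{S4} N. Savale, \emph{Spectrum and abnormals in sub-Riemannian geometry: the 4D quasi-contact case}, arXiv:1909.00409.

\bibitem{Sh} M. A. Shubin, \emph{Pseudodifferential Operators and Spectral Theory}, 2nd ed., Springer, 2001.

\bibitem{Te} S. Teufel, \emph{Adiabatic Perturbation Theory in Quantum Dynamics}, Lecture Notes in Math. 1821, Springer, 2003.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Grad. Stud. Math. 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
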